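\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Weighted Birman Inequalities in $L^p$]{Weighted Birman--Hardy--Rellich Inequalities in $L^p$: Logarithmic Refinements and a Characterization of All Remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 26D10, 34C10; Secondary: 35A23.}
\keywords{Birman--Hardy--Rellich inequalities, logarithmic refinements, nonoscillation.}

\begin{abstract}
Let $1<p<\infty$, $m\in\N$, and $\alpha\in\R$. We determine all $V\ge0$ for which
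\[
\int_0^\rho dx\,x^\alpha|f^{(m)}(x)|^p\ge\int_0^\rho dx\,x^{\alpha-mp}\big[A+4B\,V(\ln(\gamma/x))\big]|f(x)|^p,
\quad f\in C_0^\infty((0,\rho)),
\]
holds for some $\rho>0$. With $a_j=(1+\alpha)/p-j$, the constants are
\[
A=\prod_{j=1}^m|a_j|^p,\qquad B=\frac{p-1}{2p}\,A\sum_{j=1}^m a_j^{-2}.
\]
If no $a_j$ vanishes, the inequality holds for some $\rho$ if and only if the linear equation
\[
y''+\big(V(t)+c\,t^{-3}\big)y=0,\qquad c=\frac{2(2-p)}{3p}\,\frac{\sum_j a_j^{-3}}{\sum_j a_j^{-2}},
\]
is nonoscillatory at infinity. No other value of $c$ gives a correct criterion. If some $a_j$ vanishes, a half-linear equation takes its place.

We also prove iterated logarithmic refinements, with sharp constants and explicit conditions on $\gamma/\rho$, for all $p$ and $\alpha$. For $p=2$ and $m\ge2$ they strictly improve the inequalities of Gesztesy, Littlejohn, Michael, and Pang, in the same range of $\gamma$. Exterior intervals, intermediate derivatives, and vector-valued functions are included.
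\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the sequence of inequalities of Birman \cite{Bi},
\[
\int_0^\infty dx\,|f^{(m)}(x)|^2\ge\frac{[(2m-1)!!]^2}{4^m}\int_0^\infty dx\,x^{-2m}|f(x)|^2,\quad f\in C_0^\infty((0,\infty)),
\]
whose first two members are those of Hardy and Rellich. Gesztesy, Littlejohn, Michael, and Pang \cite[Theorem 3.1]{GLMP} inserted an arbitrary power weight and, on $(0,\rho)$ and $(\rho,\infty)$, added sums of iterated logarithms on the right. We extend their theorem to $L^p$, strengthen it in $L^2$, and find all nonnegative terms that can be added near the singular endpoint.

Throughout, $1<p<\infty$, $q=p/(p-1)$, $\ell,m\in\N$, $\ell\le m$, $\alpha\in\R$, and $\rho,\gamma>0$. Either $I=(0,\rho)$ and $\varsigma=-1$, or $I=(\rho,\infty)$ and $\varsigma=1$. The variable
\[
t=\varsigma\ln(x/\gamma)\quad\text{maps $I$ onto }(T,\infty),\qquad T=\varsigma\ln(\rho/\gamma).
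\]
We call a locally integrable $W\ge0$ \emph{admissible on $(T,\infty)$} if
\begin{equation}\label{adm}
\int_I dx\,x^\alpha|f^{(m)}(x)|^p\ge\int_I dx\,x^{\alpha-\ell p}\,W(t)\,|f^{(m-\ell)}(x)|^p,\quad f\in C_0^\infty(I).
\end{equation}
We call $W$ \emph{eventually admissible} if this holds for some $T$. Put
\[
a_j=\varsigma\Big(j-\frac{1+\alpha}p\Big),\qquad A=A_p(\ell,\alpha)=\prod_{j=1}^\ell|a_j|^p .
\]
The exponent $\alpha$ is \emph{regular} if $A\neq0$. In this case we set
\begin{equation}\label{Bc}
B=B_p(\ell,\alpha)=\frac A{2q}\sum_{j=1}^\ell a_j^{-2},\qquad
c=\frac{2(2-p)}{3p}\,\frac{\sum_{j=1}^\ell a_j^{-3}}{\sum_{j=1}^\ell a_j^{-2}}.
\end{equation}
Otherwise $\alpha=ip-1$ for one $i\in\{1,\dots,\ell\}$. We then call $\alpha$ \emph{exceptional} and set
\[
\widetilde A=\prod_{j\le\ell,\,j\ne i}|a_j|^p=[(i-1)!\,(\ell-i)!]^p.
\]

To treat both kinds of iterated logarithms in \cite{GLMP} at once, fix $\ep\in\{0,1\}$ and let
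\begin{gather*}
\Lambda_1(t)=t,\qquad \Lambda_{j+1}=\ep+\ln\Lambda_j,\qquad P_k=\prod_{j=1}^k\Lambda_j^{-1},\\
S_N=\sum_{k=2}^N(tP_k)^2,\qquad Z_N=\sum_{k=2}^NtP_k,\qquad N\in\N .
\end{gather*}
For $\ep=0$ the $\Lambda_j$ are the ordinary iterated logarithms of $(x/\gamma)^\varsigma$. For $\ep=1$ they are the reciprocals of the normalized logarithms $L_j$ of \cite{GLMP}, with $\tau=e^\varsigma\gamma$ there. Let $e_0=0$ and $e_{j+1}=\exp(e_j)$. Put $T_N=e_{N-1}$ if $\ep=0$, and $T_N=1$ if $\ep=1$. The condition $T\ge T_N$ is the hypothesis of \cite[Theorem 3.1]{GLMP}. For instance, it reads $\gamma\ge e_N\rho$ when $\ep=0$ and $I=(0,\rho)$.

For regular $\alpha$, our principal results are the following.
\begin{itemize}
\item[(a)] The weight $A+B\sum_{k=1}^NP_k^2$ is admissible under explicit conditions on $T$, and all its constants are sharp.
\item[(b)] If $p=2$, or if $p>2$ and $a_1,\dots,a_\ell>0$, then $T\ge T_N$ suffices, and further terms can be added. These include one of order $t^{-3}$ that is absent from \cite{GLMP}. For general $p$ and $\alpha$, the condition $T\ge T_N$ does not suffice.
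\item[(c)] For arbitrary $V\ge0$, the weight $A+4BV$ is eventually admissible if and only if $y''+(V+ct^{-3})y=0$ is nonoscillatory.
\end{itemize}
Statements (a) and (c) have counterparts for exceptional $\alpha$. Earlier work is discussed in Remarks \ref{r1} and \ref{r2}.

Section \ref{s2} contains the change of variables and a first-order inequality. The logarithmic refinements are proved in Section \ref{s3} and the characterization in Section \ref{s4}. Section \ref{s5} treats vector-valued functions, and Appendix \ref{sA} deals with optimality.

\section{The Hartman--M\"uller-Pfeiffer Transformation in $L^p$}\label{s2}

The substitution below is the $L^p$ form of the one in \cite[Sect.~2]{GLMP}, which goes back to \cite{Ha,MP}. We write $D=d/dt$ and omit $dt$ from integrals.

\begin{lemma}\label{l1}
Consider the inequality
\begin{equation}\label{tr}
\int\Big|\prod_{j=1}^\ell(D+a_j)w\Big|^p\ge\int W|w|^p,\qquad w\in C_0^\infty((T,\infty)).
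\end{equation}
If it holds for all $w$, then $W$ is admissible on $(T,\infty)$. Conversely, if $W$ is admissible on $(T,\infty)$, then \eqref{tr} holds for every $w$ such that
\begin{equation}\label{mom}
\int e^{a_jt}w=0\quad\text{whenever $\ell<j\le m$ and $a_j<0$.}
\end{equation}
\end{lemma}

\begin{proof}
Write $F=f^{(m-\ell)}=x^{\ell-(1+\alpha)/p}w(t)$. Since $x^\ell F^{(\ell)}=\prod_{j=0}^{\ell-1}(x\frac d{dx}-j)F$, inequality \eqref{adm} becomes \eqref{tr}.

A function $F\in C_0^\infty(I)$ is of the form $f^{(m-\ell)}$ with $f\in C_0^\infty(I)$ exactly when its moments of order less than $m-\ell$ vanish. This means $\int e^{a_jt}w=0$ for all $\ell<j\le m$. Call this space of functions $X$.

A linear functional on $C_0^\infty((T,\infty))$ that vanishes on $X$ is a combination of these moments. If it is continuous in the $W^{\ell,p}$ norm, only exponents $a_j<0$ can occur. To see this, test it on $n^{-1}\phi(t/n)$ with $0\le\phi\in C_0^\infty((1,2))$, $\phi\ne0$, which tends to $0$ in norm. By the Hahn--Banach theorem, every $w$ satisfying \eqref{mom} therefore lies in the closure of $X$. Fatou's lemma finishes the proof.
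\end{proof}

For regular $\alpha$ put
\[
b_j=\frac1{a_j},\qquad Q(D)=\prod_{j=1}^\ell(1+b_jD),\qquad \mu_k=\sum_{j=1}^\ell b_j^k,\qquad \kappa=\frac{2\mu_2}q=\frac{4B}A .
\]
Then \eqref{tr} with $W=A+4BV$ reads
\begin{equation}\label{E}
\cE(w):=\int\big(|Q(D)w|^p-|w|^p\big)\ge\kappa\int V|w|^p .
\end{equation}
The factors of $Q(D)$ commute, so we may relabel the $b_j$. We remove them one at a time by the Riccati--Picone technique (cf.\ \cite[Ch.~1]{DR}).

\begin{lemma}\label{l2}
Let $J$ be an open interval, $w\in C_0^\infty(J)$, and $b\in\R$.

$(i)$ If $W,k\ge0$ are continuous and $Wk\in C^1(J)$, then
\begin{equation}\label{step}
\int W|w+bw'|^p\ge\int\big[pWk-(p-1)Wk^q-b(Wk)'\big]|w|^p .
\end{equation}

$(ii)$ For $v\in C^{2\ell}(J)$ set $v_0=v$, $v_j=(1+b_jD)v_{j-1}$, $h_\ell=v_\ell^{p-1}$, and $h_{j-1}=(1-b_jD)h_j$, where $1\le j\le\ell$. If $v_0,\dots,v_\ell$ and $h_1,\dots,h_\ell$ are positive, then
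\[
\cE(w)\ge\int(U-1)|w|^p,\qquad U=h_0v^{1-p}.
\]
\end{lemma}

\begin{proof}
The function $r=|w|$ is Lipschitz, and
\begin{equation}\label{kato}
|w+bw'|\ge|r+br'|\quad\text{a.e.}
\end{equation}
By Young's inequality, $|r+br'|^p\ge pkr^{p-1}(r+br')-(p-1)k^qr^p$. Multiplying by $W$ and integrating by parts gives $(i)$.

For $b=b_j$, $W=h_jv_j^{1-p}$, and $k=(v_j/v_{j-1})^{p-1}$, the bracket in \eqref{step} equals $h_{j-1}v_{j-1}^{1-p}$. Applying this for $j=\ell,\dots,1$ gives $(ii)$.
\end{proof}

Finally, put
\[
\eta=\frac12\sum_{k=1}^NP_k=\frac{1+Z_N}{2t},\qquad V_N=\frac14\sum_{k=1}^NP_k^2=\frac{1+S_N}{4t^2}.
\]
On $(T_N,\infty)$ the functions $S_N$ and $Z_N$ are nonnegative and nonincreasing. The identity $P_k'=-P_k\sum_{i\le k}P_i$ gives
\begin{equation}\label{ric}
-\eta'-\eta^2=V_N,\qquad 0\le-V_N'\le4\eta V_N .
\end{equation}

\section{Power-Weighted Inequalities with Logarithmic Refinements}\label{s3}

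For $p\ge2$ define the following constants, where all indices lie in $\{1,\dots,\ell\}$ and $0^0=1$:
\begin{align*}
\Gamma_j&=(2/q)^j\sum_{\#M=j}\ \prod_{i\in M}|a_i|^{p-2}\prod_{i\notin M}|a_i|^p,\qquad 1\le j\le\ell,\\
\Gamma_*&=\frac1q\sum_{i<j}\max(|a_i|,|a_j|)\,|a_ia_j|^{p-2}\prod_{k\ne i,j}|a_k|^p .
\end{align*}

\begin{theorem}\label{t1}
Let $N\in\N$ and $T\ge T_N$.

$(i)$ Let $\alpha$ be regular. If $T\ge24\sum_{j=1}^\ell|a_j|^{-1}$ and $Z_N(T)\le1/2$, then
\begin{equation}\label{W1}
W=A+B\sum_{k=1}^NP_k^2
\end{equation}
is admissible on $(T,\infty)$. The condition $Z_N(T)\le1/2$ holds if $\ep=0$ and $\Lambda_N(T)\ge3$, or if $\ep=1$ and $T\ge e^4$.

$(ii)$ Let $p=2$ and $\alpha\in\R$, or let $p>2$ and $a_1,\dots,a_\ell>0$. Then
\begin{equation}\label{W2}
W=A+\sum_{j=1}^\ell\Gamma_j\,t^{-2j}\big[A_2(j,0)+B_2(j,0)S_N\big]+\Gamma_*\,t^{-3}(1+S_N)
\end{equation}
is admissible on $(T,\infty)$. For regular $\alpha$, the term $j=1$ equals $B\sum_{k=1}^NP_k^2$.

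$(iii)$ Let $\alpha$ be exceptional. Then
\begin{equation}\label{W3}
W=\widetilde A\,q^{-p}\,t^{-p}\Big(1+\frac q2S_N\Big)
\end{equation}
is admissible on $(T,\infty)$ if $p\ge2$ or $N=1$. In the remaining cases it is admissible if $\Lambda_2(T)\ge24q$ and $Z_{N-1}(\Lambda_2(T))\le1/2$.

$(iv)$ For $\ep=1$ one may take $N=\infty$. All these inequalities are strict for $f\not\equiv0$.
\end{theorem}

The sign condition in $(ii)$ means $\alpha>\ell p-1$ on $(0,\rho)$, and $\alpha<p-1$ on $(\rho,\infty)$. We prove the four parts in turn, always in the form \eqref{tr}.

\begin{proof}[Proof of Theorem \ref{t1}\,$(i)$]
Relabel so that $|b_1|\le\dots\le|b_\ell|$. Put $\kappa_j=(2/q)\sum_{i\le j}b_i^2$ and $W_j=1+\kappa_jV_N$. It suffices to show that
\begin{equation}\label{ind}
\int W_{j-1}|w+bw'|^p\ge\int W_j|w|^p,\qquad b=b_j,\quad 1\le j\le\ell .
\end{equation}
Let $K=6\sum_i|b_i|$, so that $t\ge4K$. The hypothesis on $Z_N$ gives $\eta\le3/(4t)$ and $S_N\le1/4$. Hence $|V_N'|\le t^{-3}$ by \eqref{ric}. The function $\xi=\eta+Kt^{-2}$ satisfies $0<\xi\le1/t$ and
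\[
-\xi'-\xi^2=V_N+Kt^{-3}(2-2t\eta-K/t)\ge V_N+\tfrac14Kt^{-3}.
\]
Apply \eqref{step} with $k=1+\theta$, where $\theta=2b\xi/q$. The bracket there becomes
\begin{equation}\label{br}
W_{j-1}\big[1-b\theta'-G(\theta)\big]-bW_{j-1}'(1+\theta),\qquad G(\theta)=(p-1)\big(|1+\theta|^q-1-q\theta\big).
\end{equation}
Here $|\theta|\le1/(12q)$. In this range $|G'''|=q|q-2|(1+\theta)^{q-3}\le2q^2$, so
\[
G(\theta)\le\tfrac q2\theta^2+\tfrac{q^2}3|\theta|^3\le\tfrac2qb^2\big(\xi^2+\tfrac43|b|t^{-3}\big).
\]
The ordering of the $b_i$ gives
\[
|bW_{j-1}'|(1+\theta)\le\tfrac43|b|\kappa_{j-1}t^{-3}\le\tfrac2qb^2\cdot\tfrac43\sum_{i<j}|b_i|\,t^{-3}.
\]
Since $W_{j-1}\ge1$ and $K/4\ge\frac43\sum_i|b_i|$, the expression \eqref{br} is at least $W_{j-1}+(2/q)b^2V_N=W_j$. This proves \eqref{ind}.

If $\ep=0$ and $\Lambda_N(T)\ge3$, then $\Lambda_j(T)\ge3$ for all $j\le N$, so $Z_N(T)\le1/2$. If $\ep=1$, then $Z_N(t)\le2/\ln t$ by induction on $N$. Indeed, $Z_N(t)=(1+Z_{N-1}(u))/u$ with $u=1+\ln t$, and $\ln u\ge2(u-1)/(u+1)$.
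\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\,$(ii)$]
For $p=2$, continuity in $\alpha$ allows us to take $\alpha$ regular. By Plancherel's theorem we may then replace each $a_j$ by $|a_j|$. So in both cases assume $b_1\ge\dots\ge b_\ell>0$.

Write $S=S_N$. On formal nonnegative combinations of $t^{-k}$ and $t^{-k}S$, $k\ge0$, define linear maps by
\begin{align*}
H_1t^{-k}&=kt^{-k-1},& H_2t^{-k}&=\tfrac14t^{-k-2}\big[(k+1)^2+S\big],\\
H_1(t^{-k}S)&=kt^{-k-1}S,& H_2(t^{-k}S)&=\tfrac14(k+1)^2t^{-k-2}S .
\end{align*}
For such a combination $W$ we have $-W'\ge H_1W$. Moreover, for compactly supported Lipschitz $y\ge0$,
\begin{equation}\label{H2}
\int W\,(y')_+^2\ge\int(H_2W)\,y^2 .
\end{equation}
Indeed, $(y')_+^2\ge\theta(y^2)'-\theta^2y^2$ for $\theta\ge0$, so the left side is at least $\int[-(W\theta)'-W\theta^2]y^2$. For $W=t^{-k}$ take $\theta=\eta+k/(2t)$ and use \eqref{ric}. For $W=t^{-k}S$ take $\theta=(k+1)/(2t)$ and use $S'\le0$.

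For $p\ge2$, $r\ge0$, and $s\in\R$ one has $|r+s|^p\ge r^p+pr^{p-1}s+\frac12p(p-1)r^{p-2}s_+^2$. With $y=|w|^{p/2}$ and $b>0$, this and \eqref{kato} give
\[
|w+bw'|^p\ge y^2+b(y^2)'+(2/q)b^2(y')_+^2 .
\]
Therefore, by \eqref{H2},
\[
\int W|w+bw'|^p\ge\int\big[\big(1+bH_1+(2/q)b^2H_2\big)W\big]\,|w|^p .
\]
Start from $W=1$ and apply this with $b=b_1,\dots,b_\ell$ in turn. The resulting weight expands into nonnegative terms, of which we keep two kinds.

First, we keep those that do not involve $H_1$. By induction,
\[
H_2^j1=t^{-2j}[A_2(j,0)+B_2(j,0)S],
\]
and the coefficient of $H_2^j1$ is $\Gamma_j/A$. Second, we keep the terms
\[
(2/q)b_i^2b_jH_1H_21=q^{-1}b_i^2b_jt^{-3}(1+S),\qquad i<j,
\]
whose sum is $(\Gamma_*/A)t^{-3}(1+S)$. Multiplication by $A$ yields \eqref{W2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\,$(iii)$]
Let $\widetilde Q(D)=\prod_{j\ne i}(1+D/a_j)$. By \eqref{step} with $W=k=1$,
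\begin{equation}\label{exc}
\int\Big|\prod_{j=1}^\ell(D+a_j)w\Big|^p=\widetilde A\int|\widetilde Q(D)w'|^p\ge\widetilde A\int|w'|^p .
\end{equation}
For $N=1$ use Hardy's inequality. For $N\ge2$ apply $(i)$ or $(ii)$ to the last integral, on an exterior interval, with $m=\ell=1$ and $\alpha=0$. Here $t$, $\Lambda_2(t)$, $N-1$ take the roles of $x$, $t$, $N$. The constants are then $a_1=1/q$, $A=q^{-p}$, and $B=q^{1-p}/2$, which gives \eqref{W3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}\,$(iv)$]
The case $N=\infty$ follows by monotone convergence. The weights remain finite because $S_N\le Z_N^2\le4/\ln^2t$. All the weights are strictly decreasing. A small translation of $w\ne0$ to the left therefore increases the right side of \eqref{tr} and leaves the left side unchanged. This rules out equality.
\end{proof}

\begin{remark}\label{r1}
$(i)$ For $p=2$, $\Gamma_j$ is the constant $|c_{2j}(\ell,\alpha)|$ of \cite{GLMP}. Thus \cite[Theorem 3.1]{GLMP} is \eqref{W2} without its last term, and $\Gamma_*>0$ for all $\alpha$ once $\ell\ge2$. For example, with $t=\ln(1/x)$ and $f\in C_0^\infty((0,1))$,
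\[
\int_0^1dx\,|f''|^2\ge\int_0^1dx\,x^{-4}\Big[\frac9{16}+\frac5{8t^2}+\frac3{4t^3}+\frac9{16t^4}\Big]|f|^2 .
\]
The third term in the bracket is the additional one.

$(ii)$ Logarithmic series in $L^p$ with sharp constants are due to Barbatis, Filippas, and Tertikas \cite{BFT} in the first-order case. The idea of correcting $\eta$ to absorb cubic errors comes from there. Barbatis \cite{Ba} obtained such series for powers of the Laplacian, for a restricted range of weights and a sufficiently large logarithmic parameter. Radial analogues of the leading term in \eqref{W3} are studied in \cite{Sa}. For the unrefined $L^p$ inequalities and their discrete versions see \cite{SW1,SW2}. Non-logarithmic remainders for $m=p=2$ on a fixed interval appear in \cite{CM}. \hfill$\diamond$
\end{remark}

\section{A Characterization of All Remainders}\label{s4}

An equation $(|y'|^{p-2}y')'+\mathcal V|y|^{p-2}y=0$ is \emph{nonoscillatory} if its nontrivial solutions have no large zeros. By the classical variational principle (see \cite[Sects.~1.2, 2.1]{DR}), this is equivalent to the validity of $\int|u'|^p\ge\int\mathcal V|u|^p$ on $C_0^\infty((T,\infty))$ for some $T$.

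\begin{theorem}\label{t2}
Let $V\ge0$ be locally integrable on a half-line $[t_0,\infty)$.

$(i)$ For regular $\alpha$, the weight $A+4BV$ is eventually admissible if and only if
\begin{equation}\label{lin}
y''+(V+c\,t^{-3})y=0
\end{equation}
is nonoscillatory, with $c$ as in \eqref{Bc}.

$(ii)$ For exceptional $\alpha$, the weight $\widetilde AV$ is eventually admissible if and only if $(|y'|^{p-2}y')'+V|y|^{p-2}y=0$ is nonoscillatory.
\end{theorem}

The proof compares $\cE(w)$ with a quadratic form evaluated at the least concave majorant of $|w|^{p/2}$. This comparison does not involve $V$, which is why $V$ needs no regularity. Below, $C$ and the constants in $O(1)$ depend only on $p,\ell,m,\alpha,\varsigma$, unless stated otherwise. Until the proof of part $(ii)$, $\alpha$ is regular. Define the even polynomial $R$ of degree $2\ell-2$ by
\[
Q(-\lambda)Q(\lambda)=1-\mu_2\lambda^2R(\lambda).
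\]
Then $R(0)=1$, and $R(i\xi)\ge1$ for $\xi\in\R$.

\begin{lemma}\label{l3}
There is $\delta>0$ with the following property. Let $z\in C^{2\ell}$ be positive, with $|z^{(k)}|\le\delta z$ for $1\le k\le2\ell-1$. Then $v=z^{2/p}$ satisfies the hypotheses of Lemma \ref{l2}\,$(ii)$, and
\begin{gather*}
z^2(U-1)=-\kappa zR(D)z''-\kappa c\,\frac{(z')^3}z+\mathcal R,\\
|\mathcal R|\le C\frac{(z')^4}{z^2}+C\sum_{j=1}^{2\ell-1}|z^{(j)}|\sum_{k=2}^{2\ell}|z^{(k)}| .
\end{gather*}
\end{lemma}

\begin{proof}
Put $\zeta_k=z^{(k)}/z$. By homogeneity, $v_j/v$ and $h_j/v^{p-1}$, $j\ge1$, are smooth functions of $(\zeta_1,\dots,\zeta_{2\ell-1})$ near $0$, equal to $1$ at $0$. This gives positivity.

Likewise $U=\Phi(\zeta_1,\dots,\zeta_{2\ell})$, where $\Phi$ is smooth, and affine in $\zeta_{2\ell}$. Linearization at $z=1$ shows that the linear part of $\Phi$ is
\[
(2/q)\,z^{-1}\big(Q(-D)Q(D)-1\big)z=-\kappa z^{-1}R(D)z'' .
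\]
By Taylor's formula, it remains to prove that $\Phi(\zeta_1,0,\dots,0)=1-\kappa c\,\zeta_1^3+O(\zeta_1^4)$.

To do so, take $z=t$ with $t\to\infty$. Let $\beta=2/p$ and $\tilde\beta=(p-1)\beta=2-\beta$. As power series,
\[
Q(\pm\lambda)=e^{\pm\mu_1\lambda}\big(1-\tfrac12\mu_2\lambda^2\pm\tfrac13\mu_3\lambda^3+O(\lambda^4)\big).
\]
Hence, with $s=t+\mu_1$,
\[
(Q(D)t^\beta)^{p-1}=s^{\tilde\beta}\Big[1-\frac{\mu_2\tilde\beta(\beta-1)}{2s^2}+\frac{\mu_3\tilde\beta(\beta-1)(\beta-2)}{3s^3}+O(s^{-4})\Big].
\]
The bracket is analytic in $1/s$, so we may differentiate termwise. Applying $Q(-D)$ undoes the translation and gives
\begin{align*}
U={}&1-\frac{\mu_2\tilde\beta(\beta+\tilde\beta-2)}{2t^2}
+\frac{\mu_3\tilde\beta\,[(\beta-1)(\beta-2)-(\tilde\beta-1)(\tilde\beta-2)]}{3t^3}+O(t^{-4})\\
={}&1-\tfrac23\mu_3\tilde\beta(\beta-1)t^{-3}+O(t^{-4})=1-\kappa c\,t^{-3}+O(t^{-4}).\qedhere
\end{align*}
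\end{proof}

For $L\ge3$ let $\cC_L$ consist of the concave functions $y$ on $\R$ that equal $t$ for $t\le L$ and are constant for large $t$. Such a $y$ satisfies $0\le y'\le y/t\le1$ for $t>0$. The measure $\nu=-y''$ has mass $1$ and compact support in $[L,\infty)$, and $\int y\,d\nu=\int_0^\infty(y')^2$. We put
\[
\mathcal J(y)=\int_0^\infty(y')^2-c\int_1^\infty y^2t^{-3}.
\]
Suppose $u\ge0$ is continuous, has compact support in $(L,\infty)$, and is \emph{normalized} by $\max u(t)/t=1$. Its least concave majorant on $[0,\infty)$, continued by $t$ for $t<0$, will be called the \emph{majorant} of $u$. It belongs to $\cC_L$. It is affine on every interval where it exceeds $u$, so it equals $u$ on the support of $\nu$.

\begin{lemma}\label{l4}
Let $y\in\cC_L$ and $z=y+d$. Suppose that on $(L,\infty)$ one has $z\ge y/2$, $|d|\le M\ln t$, and $\|d'\|_2+\|d'\|_\infty\le M$. Then
\[
\int_L^\infty\Big(\Big|\frac{(z')^3}z-\frac{y^2}{t^3}\Big|+\frac{(z')^4}{z^2}\Big)\le C(M).
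\]
\end{lemma}

\begin{proof}
Since $0\le y'\le y/t$,
\[
0\le\frac{y^2}{t^3}-\frac{(y')^3}y\le\frac{3y}{t^2}\Big(\frac yt-y'\Big)=-\frac32\Big(\frac{y^2}{t^2}\Big)',
\]
and the integral of the right side is at most $3/2$. Using also $y\ge1$ and $(y')^2/y\le1/t$, we get
\[
\Big|\frac{(z')^3}z-\frac{(y')^3}y\Big|+\frac{(z')^4}{z^2}\le C\Big(\frac{|d'|}t+|d'|^3+|d'|^4+\frac{1+|d|}{t^2}\Big).
\]
The integral of this is bounded in terms of $M$.
\end{proof}

\begin{proposition}\label{p1}
There are $L\ge3$ and $C$ such that the following hold.

$(i)$ If $w\in C_0^\infty((L,\infty))$ and $u=|w|^{p/2}$ is normalized, with majorant $y$, then $\cE(w)\ge\kappa\mathcal J(y)-C$.

$(ii)$ If $y\in\cC_L$ and $t_1>L$, there is $w\in C_0^\infty((0,\infty))$ satisfying \eqref{mom} such that $|w|^{p/2}\ge y$ on $[L,t_1]$ and $\cE(w)\le\kappa\mathcal J(y)+C$.
\end{proposition}

\begin{proof}
$(i)$ We first show that every smooth $y\in\cC_L$ with $u\le2y$ on $(0,\infty)$ satisfies
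\begin{equation}\label{low}
\cE(w)\ge\kappa\int(2u-y)\,d\nu-\kappa c\int_1^\infty y^2t^{-3}-C .
\end{equation}
Let $g(t)=\int_1^\infty\min(t,s)\,y(s)s^{-3}\,ds$. Then $0\le g'\le1/\max(t,1)$. For $t>1$ we have $-g''=yt^{-3}$, $g'\le yt^{-2}$, and $g\le1+\ln t$. As $y\ge L$ on $(L,\infty)$, it follows that
\begin{equation}\label{g}
0\le g(t)\le g(L)+y(t)/L\le(2+\ln L)\,y(t)/L,\qquad t\ge L .
\end{equation}

Let $\psi$ be the inverse Fourier transform of $1/R(i\xi)$, so that $\psi$ has total mass $1$. By partial fractions, each $\psi^{(k)}$, $0\le k\le2\ell-2$, is the sum of a multiple of the Dirac measure and an exponentially decaying function. Put
\[
z=\psi*(y+cg),\qquad d=z-y .
\]
Then $R(D)z=y+cg$ and $z\in C^{2\ell}((1,\infty))$. The functions $y'$ and $g'$ are bounded by $1$ and have total variation at most $1$. Hence, with constants independent of $L$,
\begin{equation}\label{zb}
\|z^{(k)}\|_\infty\le C\quad(1\le k\le2\ell-1),\qquad\|z^{(k)}\|_1\le C\quad(2\le k\le2\ell),
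\end{equation}
and $|d-cg|\le C$. In the formula $d'=(\psi*y'-y')+c\,\psi*g'$, the first term is bounded in $L^1\cap L^\infty$, and the second is at most $C/t$ in absolute value for $t\ge1$.

By \eqref{g} and \eqref{zb} we can fix $L$ so large that $|d|\le y/2$ and Lemmas \ref{l3} and \ref{l4} apply on $(L,\infty)$. There $-R(D)z''=\nu+cyt^{-3}$ and $|yd|\,t^{-3}\le Ct^{-2}\ln t$. The two lemmas and \eqref{zb} give
\[
z^2(U-1)=\kappa\nu z+\mathcal R_1,\qquad\int_L^\infty|\mathcal R_1|\le C .
\]
Since $u\le4z$ and $u^2/z\ge2u-z$, Lemma \ref{l2}\,$(ii)$ yields
\[
\cE(w)\ge\kappa\int\frac{u^2}z\,d\nu-C\ge\kappa\int(2u-y-cg)\,d\nu-C .
\]
Two integrations by parts give $\int g\,d\nu=\int_1^\infty y^2t^{-3}$, and \eqref{low} follows.

Now let $y$ be the majorant of $u$. Its mollifications by narrow even kernels lie in $\cC_L$ and dominate $u/2$ on $(0,\infty)$. So \eqref{low} holds for $y$ in the limit. As $u=y$ on the support of $\nu$, the right side of \eqref{low} equals $\kappa\mathcal J(y)-C$.

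$(ii)$ Fix $0\le\phi\in C_0^\infty((0,1))$ with $\int\phi=1$, and put $z(t)=\int y(t+s)\phi(s)\,ds$. Then $y\le z\le y+1$, $0\le z'\le y'$, $\|z'-y'\|_1\le1$, and \eqref{zb} holds. Thus Lemmas \ref{l3} and \ref{l4} apply on $[L,\infty)$ if $L$ is large. Enlarge $t_1$ so that $z$ equals a constant $z_\infty$ on $[t_1-1,\infty)$.

Fix a smooth $\chi\colon\R\to[0,1]$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. Set
\[
v=z^{2/p},\qquad\chi_n(t)=\chi(3-t)\,\chi((t-t_1)/n),\qquad w_0=\chi_nv .
\]
The interval $[0,L]$ contributes $O(1)$ to $\cE(w_0)$. On $[L,t_1]$ we have $w_0=v$ and $|Q(D)v|^p=h_\ell v_\ell$. Use the identities $h_jv_j=h_{j-1}v_{j-1}+b_j(h_jv_{j-1})'$ and then Lemmas \ref{l3} and \ref{l4}:
\begin{align*}
\int_L^{t_1}\big(|Q(D)v|^p-v^p\big)&=\mu_1z_\infty^2+\int_L^{t_1}z^2(U-1)+O(1)\\
&=\mu_1z_\infty^2+\kappa\int_L^{t_1}z'R(D)z'-\kappa c\int_1^\infty y^2t^{-3}+O(1)\\
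&\le\mu_1z_\infty^2+\kappa\mathcal J(y)+C .
\end{align*}
The last step uses $\|R(D)z'-z'\|_1\le C$ and $0\le z'\le y'\le1$.

On $[t_1,t_1+n]$, with $y$ fixed and $n\to\infty$,
\[
|Q(D)w_0|^p-w_0^p=\mu_1(w_0^p)'+O\big(n^{-\min(p,2)}\big).
\]
So the contribution of this interval tends to $-\mu_1z_\infty^2$. Hence $\cE(w_0)\le\kappa\mathcal J(y)+C$ for large $n$.

Finally, $0\le w_0\le(1+t)^{2/p}$, so the integrals in \eqref{mom} are $O(1)$ for $w_0$. We cancel them by adding a combination of fixed functions in $C_0^\infty((0,1))$, with coefficients $O(1)$. This changes $\cE$ by $O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\,$(i)$]
\emph{Sufficiency.} Choose $T_0\ge\max(1,t_0)$ such that
\begin{equation}\label{form}
\int(Y')^2\ge\int(V+ct^{-3})Y^2
\end{equation}
for real $Y\in C_0^\infty((T_0,\infty))$. By cutting off and using Fatou's lemma, this extends to Lipschitz functions $Y$ that vanish for $t\le T_0$ and are eventually constant.

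Let $T\ge\max(L,2T_0)$ and $0\ne w\in C_0^\infty((2T,\infty))$. By homogeneity we may assume that $|w(\cdot+T)|^{p/2}$ is normalized. Let $y\in\cC_T$ be its majorant. Define $Y(t)=y(t-T)$ for $t\ge2T$, and let $Y$ be affine on $[T_0,2T]$ and zero for $t\le T_0$. Then $Y^2\ge|w|^p$, and
\begin{gather*}
\int(Y')^2=\int_0^\infty(y')^2-T+\frac{T^2}{2T-T_0}\le\int_0^\infty(y')^2-\frac T3,\\
\Big|\int Y^2t^{-3}-\int_1^\infty y^2t^{-3}\Big|\le\ln(2T)+\ln T+\int_T^\infty3Tt^{-2}\le2\ln T+4 .
\end{gather*}
Since $\cE$ is translation invariant, Proposition \ref{p1}\,$(i)$ and \eqref{form} give
\[
\cE(w)-\kappa\int V|w|^p\ge\kappa\big[T/3-|c|(2\ln T+4)\big]-C .
\]
The right side does not depend on $w$ and is positive for large $T$. This is \eqref{E}.

\emph{Necessity.} Let $A+4BV$ be admissible on $(T_0,\infty)$, where $T_0\ge0$. Let $T\ge\max(L,T_0)$, and let $0\ne u\in C_0^\infty((T_0+T,\infty))$ be real. We may assume that $u_0=|u(\cdot+T_0)|$ is normalized. Let $y\in\cC_T$ be its majorant.

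Take $w$ from Proposition \ref{p1}\,$(ii)$, with $t_1$ beyond the support of $u_0$. Condition \eqref{mom} is translation invariant, so Lemma \ref{l1} applies to $w(\cdot-T_0)$. It gives
\[
\int Vu^2\le\mathcal J(y)+C .
\]
Put $\Delta=\|y'-u_0'\|_{L^2((0,\infty))}$. Then $\Delta^2\ge T$, because $y'-u_0'=1$ on $(0,T)$. Since $\int_0^\infty y'(y'-u_0')=\int(y-u_0)\,d\nu=0$, we have
\[
\int(u')^2=\int_0^\infty(y')^2+\Delta^2 .
\]
Also $0\le y^2-u_0^2\le2t(y-u_0)\le2\Delta t^{3/2}$, whence
\[
\Big|\int_1^\infty y^2t^{-3}-\int u^2t^{-3}\Big|\le4\Delta+3T_0/T\le4\Delta+3 .
\]
Altogether,
\[
\int\big[(u')^2-(V+ct^{-3})u^2\big]\ge\Delta^2-4|c|\Delta-C .
\]
This is positive for all such $u$ if $T$ is large. Hence \eqref{lin} is nonoscillatory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}\,$(ii)$]
Sufficiency follows from \eqref{exc}. For necessity, let $\widetilde AV$ be admissible on $(T_0,\infty)$, and take $u,u_0,y$ as above, with $L=3$. Define $z$ and $\chi_n$ as in the proof of Proposition \ref{p1}\,$(ii)$. Let $w$ be $\chi_nz$, corrected on $(0,1)$ as there so that \eqref{mom} holds.

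The function $\widetilde Q(D)z'-z'$ is bounded by $C$ in $L^1\cap L^\infty$, and the cutoff at infinity contributes $O(n^{1-p})$ for fixed $y$. So for large $n$, Lemma \ref{l1} gives
\[
\int V|u|^p\le\int|\widetilde Q(D)w'|^p\le\int_0^\infty(y')^p+C .
\]
By convexity, $|u_0'|^p-(y')^p-p(y')^{p-1}(u_0'-y')$ is nonnegative, and it equals $p-1$ on $(0,T)$. Its last term has integral zero over $(0,\infty)$, because $u_0=y$ on the support of $\nu$. Therefore
\[
\int|u'|^p\ge\int_0^\infty(y')^p+(p-1)T\ge\int V|u|^p
\]
if $T$ is large.
\end{proof}

\begin{remark}\label{r2}
$(i)$ For $p=2$ one has $c=0$. The eventually admissible remainders are then the same for all $m,\ell,\alpha$, up to the normalizing constant. For $p=2$ and $\ell=1$ the theorem is Sturm theory, as in the Bessel pairs of Ghoussoub and Moradifam \cite{GM}, who also derive higher-order inequalities from such pairs.

$(ii)$ For $m=1$, $\alpha=0$, and $I=(\rho,\infty)$, Elbert and Schneider \cite{ES} compared the perturbed half-linear Euler equation with a linear equation without the term $ct^{-3}$. See \cite{Na} for recent work on such comparisons. By Theorem \ref{tB}, that term is needed for an equivalence. We know of no earlier criterion of this kind that is necessary and sufficient for arbitrary $V\ge0$ when $\alpha$ is regular and $p\neq2$ or $\ell\ge2$.

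$(iii)$ Least concave majorants are a familiar tool for Hardy inequalities, through the level function \cite{Si}. \hfill$\diamond$
\end{remark}

\section{The Vector-Valued Case}\label{s5}

\begin{theorem}
Theorems \ref{t1} and \ref{t2} hold for functions with values in any nonzero Banach space, with one restriction. In Theorem \ref{t1}\,$(ii)$ with $p=2$ and some $a_j<0$, the space is assumed to be a Hilbert space.
\end{theorem}

\begin{proof}
Apart from Plancherel's theorem, the lower bounds use only \eqref{kato} and $|r'|\le\|w'\|$, where now $r=\|w\|$. Suppose $r$ is differentiable at $t$. If $w(t)=0$, then $r'(t)=0$. Otherwise let $\lambda$ be a norming functional of $w(t)$. Then $r-\operatorname{Re}\lambda(w)$ has a minimum at $t$, so $r'(t)=\operatorname{Re}\lambda(w'(t))$. Both inequalities follow. Necessity in Theorem \ref{t2} follows by restricting to a line.
\end{proof}

\appendix
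\section{Optimality}\label{sA}

For $p=2$ the next result is known; see \cite[Appendix A]{GLMP} and \cite{GMP}.

\begin{theorem}\label{tA}
Let $N\in\N$ and $\lambda>0$. Neither \eqref{W1} plus $\lambda P_N^2$ nor \eqref{W3} plus $\lambda t^{2-p}P_N^2$ is eventually admissible. In particular, $A$ and the successive logarithmic coefficients in \eqref{W1} and \eqref{W3} are sharp.
\end{theorem}

\begin{proof}
By \eqref{ric} and $\Lambda_{N+1}'=P_N$, the function $P_N^{-1/2}\sin(\omega\Lambda_{N+1})$ solves
\[
y''+(V_N+\omega^2P_N^2)y=0 .
\]
So this equation is oscillatory for every $\omega>0$, as in \cite{Ha}. Since $t^{-3}=o(P_N^2)$, Sturm comparison and Theorem \ref{t2}\,$(i)$ prove the first assertion. It implies that $A$ is sharp.

By Theorem \ref{t2}\,$(ii)$, the second assertion concerns $\int|w'|^p$. It reduces to what was just proved, by the substitution in the proof of Theorem \ref{t1}\,$(iii)$.
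\end{proof}

The constant $c$ played no role in this proof. For general $V$, however, it cannot be changed.

\begin{theorem}\label{tB}
If $c_1<c_2$, there is a smooth $V\ge0$ such that $y''+(V+c_it^{-3})y=0$ is nonoscillatory for $i=1$ and oscillatory for $i=2$.
\end{theorem}

\begin{proof}
The equation $y''+c_it^{-3}y=0$ has the solution
\[
\varphi_i(t)=\sum_{k\ge0}\frac{(-c_i/t)^k}{k!\,(k+1)!},\qquad \varphi_i^{-2}=1+c_i/t+O(t^{-2}).
\]
Choose $s_0>0$ so that $\varphi_1,\varphi_2>0$ on $[s_0,\infty)$. For any solution $y$, the quotient $y/\varphi_i$ is an affine function of $\int^t\varphi_i^{-2}$. Put $\omega_i=y'/y-\varphi_i'/\varphi_i$ and consider a point where $y>0$. If $\omega_i<0$ there, then $y$ has a later zero. If $\omega_i>0$ there, then $y$ stays positive and
\begin{equation}\label{om}
1/\omega_i(t)=t+c_i\ln t+O(1),\qquad t\to\infty .
\end{equation}

We construct $V$ inductively, keeping the solution $y_1$ of the first equation with $y_1(s_0)=0$, $y_1'(s_0)=1$ positive. Suppose $V$ has been defined up to $s_n$ and, if $n\geq1$, that $\omega_1(s_n)>0$. Continue $V$ by zero. Let $y_2$ solve the second equation with $y_2(s_n)=0$ and $y_2'(s_n)=1$.

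By \eqref{om} there are $t_n>s_n+1$ and $\lambda_n$ with $0<\omega_2(t_n)<\lambda_n<\omega_1(t_n)$. A point mass $\lambda_n$ at $t_n$ lowers both $\omega_i$ by $\lambda_n$. It leaves $\omega_1$ positive and makes $\omega_2$ negative. By continuous dependence, a sufficiently narrow smooth bump does the same. Add this bump to $V$, and let $s_{n+1}$ be the next zero of $y_2$.

In the end $y_1>0$ on $(s_0,\infty)$. By Sturm separation, every solution of the second equation has a zero in each $[s_n,s_{n+1}]$.
\end{proof}

Finally, the range $T\ge T_N$ of \cite{GLMP} does not extend to all $p$ and $\alpha$. The next result also shows that the condition on $T$ in Theorem \ref{t1}\,$(i)$ has the right order near exceptional exponents, in the cases it covers.

\begin{theorem}\label{tC}
Let $\ell=m$ and $1\le i\le m$. Suppose that $1<p<2$, or that $p\ge11$ and $a_i<0$. There is $\delta>0$ such that $A+Bt^{-2}$ is not admissible on $(\delta/|a_i|,\infty)$ for all sufficiently small $|a_i|\ne0$.
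\end{theorem}

\begin{proof}
Rescale $t$ by $|b_i|$ and let $a_i\to0$. Then $Q(D)$ tends to $1+bD$ with $b=\operatorname{sgn}a_i$, and $B/(Ab_i^2)\to1/(2q)$. So it suffices to find one $w\in C_0^\infty((0,\infty))$ violating
\begin{equation}\label{one}
\int|w+bw'|^p\ge\int\Big(1+\frac1{2qt^2}\Big)|w|^p .
\end{equation}
If $p<2$, take $w=\phi(t/\lambda)$ with $0\ne\phi\in C_0^\infty((1,2))$ and $\lambda\downarrow0$. The two sides have orders $\lambda^{1-p}$ and $\lambda^{-1}$.

Now let $p\ge11$ and $b=-1$, and suppose that \eqref{one} always holds. Write $\varphi(s)=|s|^{p-2}s$ and fix a small $s_0>0$. Let $w$ solve the half-linear equation
\[
(1+D)\varphi(w-w')=\big(1+(2qt^2)^{-1}\big)\varphi(w),\qquad w(s_0)=0,\quad w'(s_0)=1 .
\]
This solution has no further zero. Otherwise its first arch would give equality in \eqref{one}, and a translate to the left would violate \eqref{one}. Thus $\theta=\varphi(w-w')/\varphi(w)-1$ is finite on $(s_0,\infty)$. With $G$ from \eqref{br}, it satisfies
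\[
\theta'=G(\theta)+\frac1{2qt^2},\qquad\theta(s_0+)=-\infty .
\]
Since $G$ grows superlinearly and $\theta$ does not blow up, $\theta<0$ throughout. Moreover, $\theta\ge-1$ for $t\ge s_0+s_1$, where
\[
s_1=\int_0^\infty\frac{ds}{(p-1)s^q+ps+1}\le\int_0^1\frac{ds}{ps+1}+\int_1^\infty\frac{ds}{(p-1)s^q+ps}.
\]
Evaluating the integrals gives
\[
qs_1\le\frac{\ln(p+1)}{p-1}+\ln(1+q)\le\frac{\ln12}{10}+\ln2.1<1 .
\]
Choose $s_0$ so that $q(s_0+s_1)<1$. On $[-1,0]$ one has $G(\theta)\ge q\theta^2/2$, because $q<2$. Therefore $\xi=-(qt\theta+1)/2$ satisfies $t\xi'\le-\xi^2$ for $t\ge s_0+s_1$, and $\xi(s_0+s_1)<0$. It follows that $\xi\to-\infty$ in finite time, which contradicts $\theta<0$.
\end{proof}

\begin{remark}
We do not claim that the number $24$, or the constants $\Gamma_*$ and $\Gamma_j$ for $j\ge2$, are optimal. Outside the cases in which $T\ge T_N$ suffices, the least possible $T$ in Theorem \ref{t1} is not determined here. \hfill$\diamond$
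\end{remark}

\end{document}
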